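\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Cartan schemes and opposite Borel subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan scheme of a finite simple group $G$ of Lie type is formed by the orbits
of $G$ on pairs of cosets of a Cartan subgroup. Ponomarenko and Vasil'ev proved
that this scheme is $2$-separable and has base number at most~$2$ if $G$ is
exceptional, or if its rank and field are large enough. We give a short proof that
treats all types at once and needs no restriction on the rank or the field, thereby
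confirming their conjecture. The estimates for conjugacy classes are replaced by
the fact that two opposite Borel subgroups generate $G$ and meet in the Cartan
subgroup.
\end{abstract}

\maketitle

\section{Introduction}

How much numerical information is needed to identify an association scheme? The
intersection numbers do not always suffice, and for this reason Evdokimov and
Ponomarenko~\cite{EP00} introduced their $m$-dimensional analogs. A scheme that is
determined by these numbers is called $m$-separable (see Section~\ref{s:cc} for
the definitions). The Johnson, Hamming, and Grassmann schemes are all
$2$-separable~\cite{EP00}. In~\cite{PV}, Ponomarenko and Vasil'ev took up the same
question for the following schemes.

\begin{definition}
Let $G$ be a finite group with a $(B,N)$-pair, and let $H=B\cap N$ be its Cartan
subgroup. The Cartan scheme of $G$ is the coherent configuration $\inv(G,G/H)$,
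whose basis relations are the $G$-orbits on ordered pairs of right $H$-cosets.
\end{definition}

The main theorem of~\cite{PV} states that the Cartan scheme of a simple group of
Lie type is $2$-separable if the group is exceptional, or is classical of rank
$l\ge l_0$ over a field of order $q\ge al$; here $l_0$ and $a$ are constants
depending on the type. The proof has two parts. First, a scheme of degree $n$,
maximum valency~$k$, and indistinguishing number~$c$ is shown to be $2$-separable
whenever
\begin{equation}\label{e:ineq}
2c(k-1)<n.
\end{equation}
Then this inequality is checked type by type, with the help of published lower
bounds for the sizes of conjugacy classes. A criterion of the same kind was later
obtained by a shorter argument in~\cite[Theorem~4.1]{CHPV}, but to apply it one
still has to estimate~$c$.

Inequality~\eqref{e:ineq} can fail in small rank. The groups $\PSL(2,q)$ were
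treated in~\cite{PV} separately, and it was conjectured there that no restriction
on the group is necessary. We prove the theorem in this general form, without
estimates and without distinguishing between types.

\begin{theorem}\label{t:main}
For every finite simple group of Lie type, the Cartan scheme is $2$-separable.
\end{theorem}

The same argument gives the base number $b(\cX)$, and so removes the restrictions
from \cite[Theorem~1.3]{PV} as well.

\begin{theorem}\label{t:base}
Let $G$ be a finite simple group of Lie type with Cartan subgroup $H$ and Cartan
scheme $\cX$. Then all one point extensions of $\cX$ are $1$-regular. Moreover,
$b(\cX)=1$ if $H=1$, and $b(\cX)=2$ otherwise.
\end{theorem}

Both theorems are deduced as follows. Say that a point is \emph{forced} by two
given points if it is singled out by its basis relations to them. A pair of points
is \emph{forcing} if every point can be reached from it by repeated steps of this
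kind. By Theorem~\ref{t:forcing}, a coherent configuration with a forcing pair is
$2$-separable, has a $1$-regular one point extension, and has base number at
most~$2$. By Theorem~\ref{t:two}, the scheme $\inv(G,G/H)$ has a forcing pair as
soon as there are subgroups $K,L\le G$ and elements $x\in K$, $y\in L$ such that
\begin{equation}\label{e:cond}
\langle K,L\rangle=G,\qquad K\cap L=H,\qquad H\cap H^x=H\cap H^y=1.
\end{equation}
By Theorem~\ref{t:lie}, in a simple group of Lie type one can take for $K$ and $L$
two opposite Borel subgroups. This proves Theorem~\ref{t:main} and, since $G$ is
transitive, Theorem~\ref{t:base} except for the exact value of~$b(\cX)$. If $H=1$,
then $G$ is regular and every pair $(\alpha,\alpha)$ is forcing, so $b(\cX)=1$. If
$H\ne 1$, then the stabilizer of any point $\alpha$ acts nontrivially and preserves
the relations of $\cX_\alpha$, so $b(\cX)>1$.

Several ingredients of the proof come from earlier work. Uniquely determined
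triangles, and the idea of moving along them, are used in~\cite[Section~3]{PV}.
The closest precursor of our argument is the treatment of $\SL(2,q)$
in~\cite[Section~6]{PV}, where some intersection numbers are shown to equal~$1$ by
means of upper and lower triangular matrices. Lemma~\ref{l:triangle} is an abstract
form of that computation. What is new is that this one kind of triangle, applied
to $K$ and $L$ in turn, already reaches every point. The passage from a $1$-regular
point extension to $2$-separability is due to Evdokimov and
Ponomarenko~\cite{EP00,EP09}; we prove the case needed here directly from the
definition. Finally, Lemma~\ref{l:regular} is known, and we prove it by an argument
of Brodkey~\cite{Br}. No result of~\cite{PV} is used.

Section~\ref{s:cc} contains the definitions and Theorem~\ref{t:forcing}.
Theorems~\ref{t:two} and~\ref{t:lie} are proved in Sections~\ref{s:two}
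and~\ref{s:lie}. In Section~\ref{s:ineq}, which is not needed for the main
theorems, we show that forcing pairs also give a short proof of the
criterion~\eqref{e:ineq} itself.

\medskip
{\bf Notation.}
All sets and groups are finite. For $s\subseteq\Omega\times\Omega$ and
$\alpha\in\Omega$, we write $s^*$ for the transpose of $s$, and $\alpha s$ for the
set of all $\beta$ with $(\alpha,\beta)\in s$. The identity relation on a set
$\Lambda$ is $1_\Lambda$.

For a subgroup $H$ of a group $G$, we put $H^g=g^{-1}Hg$. The set of right cosets
$Hg$ is written $G/H$, and $G$ acts on it from the right.

\section{Coherent configurations}\label{s:cc}

\subsection{Main definitions}
The material of this subsection and the next is standard; see~\cite{CP,EP09}.
A \emph{coherent configuration} $\cX=(\Omega,S)$ consists of a set $\Omega$ of
points and a partition $S$ of $\Omega\times\Omega$ into \emph{basis relations}. It
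is required that $1_\Omega$ be a union of basis relations, that $S$ be closed under
transposition, and that for $r,s,t\in S$ the \emph{intersection number}
$c_{rs}^t=|\alpha r\cap\beta s^*|$ be the same for all $(\alpha,\beta)\in t$.
Unions of basis relations are called \emph{relations} of $\cX$. We write
$r(\alpha,\beta)$, or $r_\cX(\alpha,\beta)$, for the basis relation that contains
$(\alpha,\beta)$.

A \emph{fiber} is a set $\Lambda$ with $1_\Lambda\in S$. Each $s\in S$ lies in a
product $\Lambda_1\times\Lambda_2$ of two fibers and projects onto both of them.
The \emph{valency} $n_s=|\alpha s|$ is the same for all $\alpha\in\Lambda_1$. We
call $\cX$ a \emph{scheme} if it has only one fiber, \emph{complete} if all its
fibers are singletons, and \emph{$1$-regular} if it has a \emph{regular} point,
that is, a point $\alpha$ with $|\alpha s|\le 1$ for all $s\in S$. If a group $G$
acts on $\Omega$, then its orbits on $\Omega\times\Omega$ form a coherent
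configuration $\inv(G,\Omega)$.

An \emph{algebraic isomorphism} from $\cX$ to $\cX'=(\Omega',S')$ is a bijection
$\varphi:S\to S'$ that preserves the intersection numbers. It is extended to unions
of basis relations in the obvious way. It gives a bijection
$\Lambda\mapsto\Lambda'$ between the fibers, takes $\Lambda_1\times\Lambda_2$ to
$\Lambda'_1\times\Lambda'_2$, and preserves valencies. We say that $\varphi$ is
\emph{induced} by a bijection $f:\Omega\to\Omega'$ if $s^f=\varphi(s)$ for all
$s\in S$.

\subsection{Extensions and $2$-separability}
The \emph{point extension} $\cX_{\alpha,\beta,\ldots}$ is the coarsest coherent
configuration on $\Omega$ that refines $\cX$ and has
$\{\alpha\},\{\beta\},\ldots$ among its fibers. The \emph{base number} $b(\cX)$ is
the least number of points for which this extension is complete.

Put $\wh\Omega=\Omega^2$ and $\Delta=\{(\gamma,\gamma):\gamma\in\Omega\}$. The
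\emph{$2$-extension} $\wh\cX$ is the coarsest coherent configuration on $\wh\Omega$
whose relations include $1_\Delta$ and all
$$
r\otimes s=\{((\alpha,\beta),(\gamma,\delta)):\
(\alpha,\gamma)\in r,\ (\beta,\delta)\in s\},\qquad r,s\in S.
$$
An algebraic isomorphism $\varphi:\cX\to\cX'$ is \emph{$2$-dimensional} if there is
an algebraic isomorphism $\wh\varphi:\wh\cX\to\wh{\cX'}$ with
$\wh\varphi(1_\Delta)=1_{\Delta'}$ and
$\wh\varphi(r\otimes s)=\varphi(r)\otimes\varphi(s)$ for all $r,s\in S$. The
configuration $\cX$ is \emph{$2$-separable} if every $2$-dimensional algebraic
isomorphism from $\cX$ is induced by a bijection.

We identify $\gamma\in\Omega$ with $(\gamma,\gamma)\in\Delta$, and do the same for
$\Omega'$. Then $s\in S$ becomes the relation $(s\otimes s)\cap(\Delta\times\Delta)$
of $\wh\cX$, and
\begin{equation}\label{e:ext}
\wh\varphi(s)=\varphi(s),\qquad s\in S.
\end{equation}

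\subsection{Forcing pairs}
Let $\cX=(\Omega,S)$ be a coherent configuration.

\begin{definition}
A point $\gamma$ is forced by points $\alpha$ and $\beta$ if
$$
r(\alpha,\gamma')=r(\alpha,\gamma)\quad\text{and}\quad
r(\beta,\gamma')=r(\beta,\gamma)\qquad\Longrightarrow\qquad\gamma'=\gamma.
$$
A subset of $\Omega$ is closed if, together with any $\alpha$ and $\beta$, it
contains all the points forced by them. A pair $(\alpha,\beta)$ is forcing if the
only closed set containing $\alpha$ and $\beta$ is~$\Omega$.
\end{definition}

\begin{lemma}\label{l:closed}
Let $\cY$ be a coherent configuration on a set containing $\Omega$, and suppose
that every $s\in S$ is a relation of $\cY$. Fix a point $\omega$ of $\cY$, and put
$t_\gamma=r_\cY(\omega,\gamma)$ for $\gamma\in\Omega$. Then the set
$\Gamma=\{\gamma\in\Omega:\ \omega t_\gamma=\{\gamma\}\}$ is closed in $\cX$.
\end{lemma}

\begin{proof}
Let $\gamma$ be forced by $\alpha,\beta\in\Gamma$, and let
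$\gamma'\in\omega t_\gamma$. The pairs $(\omega,\gamma)$ and $(\omega,\gamma')$ lie
in the same basis relation of $\cY$. Hence there is a point
$\alpha'\in\omega t_\alpha$ with $r_\cY(\alpha',\gamma')=r_\cY(\alpha,\gamma)$.
Since $\alpha\in\Gamma$, we have $\alpha'=\alpha$, and so
$(\alpha,\gamma')\in r_\cX(\alpha,\gamma)$. In the same way,
$(\beta,\gamma')\in r_\cX(\beta,\gamma)$. Thus $\gamma'=\gamma$.
\end{proof}

\begin{theorem}\label{t:forcing}
Let $(\alpha,\beta)$ be a forcing pair of $\cX$. Then $\cX_\alpha$ is $1$-regular,
$\cX_{\alpha,\beta}$ is complete, and $\cX$ is $2$-separable.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:closed} with $\omega=\beta$ and with $\cY=\cX_\alpha$ or
$\cY=\cX_{\alpha,\beta}$. The set $\Gamma$ contains $\alpha$, because $\{\alpha\}$
is a fiber, and contains $\beta$, because $t_\beta\subseteq 1_\Omega$. So
$\Gamma=\Omega$, that is, $\beta$ is a regular point of $\cY$. If
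$\cY=\cX_{\alpha,\beta}$, then $\beta t_\gamma$ is the whole fiber containing
$\gamma$, and hence $\cY$ is complete.

Now apply the lemma with $\cY=\wh\cX$ and $\omega=(\alpha,\beta)$. Every point of
$\omega t_\alpha$ lies in $\Delta$ and has the same first coordinate as $\omega$,
because $\wh\Omega\times\Delta$ and $1_\Omega\otimes\Omega^2$ are relations of
$\cY$. Thus $\alpha\in\Gamma$. Similarly $\beta\in\Gamma$, and again
$\Gamma=\Omega$. Therefore the $t_\gamma$ are pairwise distinct and have
valency~$1$. They partition $\Lambda\times\Delta$, where $\Lambda$ is the fiber
containing $\omega$.

Let $\varphi:\cX\to\cX'$ be a $2$-dimensional algebraic isomorphism. The relations
$\wh\varphi(t_\gamma)$ have valency~$1$ and partition $\Lambda'\times\Delta'$. So,
for a fixed $\omega'\in\Lambda'$, the rule
$$
\omega'\,\wh\varphi(t_\gamma)=\{\gamma^f\}
$$
defines a bijection $f:\Omega\to\Omega'$. Let $(\gamma,\delta)\in s\in S$ and
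$t=r_\cY(\gamma,\delta)$. Then $c_{t_\gamma t}^{t_\delta}\ne 0$, and this remains
true after applying $\wh\varphi$. Hence some point of $\omega'\,\wh\varphi(t_\gamma)$
is joined to $\delta^f$ by $\wh\varphi(t)$. This point can only be $\gamma^f$, so
$(\gamma^f,\delta^f)\in\wh\varphi(t)\subseteq\varphi(s)$ by~\eqref{e:ext}. Thus
$s^f\subseteq\varphi(s)$ for all $s\in S$. Since $f$ is a bijection, all these
inclusions are equalities, and $f$ induces~$\varphi$.
\end{proof}

\section{A sufficient condition for a pair to be forcing}\label{s:two}

In this section, $G$ is an arbitrary finite group, $H\le G$, and
$\cX=\inv(G,G/H)$.

\begin{theorem}\label{t:two}
Suppose that subgroups $K,L\le G$ and elements $x\in K$, $y\in L$ satisfy
condition~\eqref{e:cond}. Then $(H,Hx)$ is a forcing pair of $\cX$.
\end{theorem}

The proof rests on the following observation. Condition~\eqref{e:cond} is
symmetric, so the observation also holds with $(K,x)$ and $(L,y)$ interchanged.

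\begin{lemma}\label{l:triangle}
Under condition~\eqref{e:cond}, for all $g\in G$ and $z\in L$ the point $Hzg$ is
forced by $Hg$ and $Hxg$.
\end{lemma}

\begin{proof}
Since $G$ preserves the basis relations, we may assume that $g=1$. The stabilizers
of the points $H$ and $Hx$ are $H$ and $H^x$. So a point having the same basis
relations to them as $Hz$ can be written in two ways:
$$
Hzh=Hzh',\qquad h\in H,\quad h'\in H^x.
$$
Then $h'\in z^{-1}Hzh\subseteq L$, and also $h'\in H^x\le K$. Hence
$h'\in K\cap L\cap H^x=H\cap H^x=1$, and the point in question is $Hz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Let $\Gamma$ be a closed set containing $H$ and $Hx$. For $g\in G$, consider the
following statements:
\begin{enumerate}
\item[(a)] $\Gamma$ contains $Hg$ and $Hxg$;
\item[(b)] $\Gamma$ contains all $H$-cosets lying in $Lg$;
\item[(c)] $\Gamma$ contains $Hg$ and $Hyg$;
\item[(d)] $\Gamma$ contains all $H$-cosets lying in $Kg$.
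\end{enumerate}
Lemma~\ref{l:triangle} gives (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d), while
(b)$\Rightarrow$(c) and (d)$\Rightarrow$(a) are trivial. So all four statements
hold for one and the same set $M$ of elements $g$. Now $1\in M$ by~(a), $LM=M$
by~(b), and $KM=M$ by~(d). As $K$ and $L$ generate $G$, we obtain $M=G$. Hence
$\Gamma=G/H$ by~(a).
\end{proof}

\section{Condition~\eqref{e:cond} in simple groups of Lie type}\label{s:lie}

Let $G$ be a finite simple group of Lie type in characteristic $p$, twisted or not,
with its standard $(B,N)$-pair, and let $H=B\cap N$.\footnote{Some authors count
the Tits group ${}^2F_4(2)'$ among these groups. The Cartan subgroup of
${}^2F_4(2)$ is trivial, and for $H=1$ condition~\eqref{e:cond} holds in any group
with $K=G$ and $L=1$.} We need only the following basic facts; see
\cite[Chapters~5, 7, 8, 13, and~14]{Car}.
\begin{enumerate}
\item[(L1)] $G=BNB$, and $N$ normalizes $H$.
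\item[(L2)] $B=U\rtimes H$, where $U$ is a $p$-group and $H$ is an abelian
$p'$-group.
\item[(L3)] There is $w_0\in N$ such that $B\cap B^{w_0}=H$ and
$\langle B,B^{w_0}\rangle=G$.
\end{enumerate}
In (L3), the element $w_0$ represents the longest element of the Weyl group, so
that $B^{w_0}$ is the Borel subgroup opposite to $B$. For $G=\PSL(d,q)$, the groups
$B$, $B^{w_0}$, and $H$ come from the upper triangular, lower triangular, and
diagonal matrices.

\begin{theorem}\label{t:lie}
Condition~\eqref{e:cond} holds for $K=B$, $L=B^{w_0}$, and suitable $x$ and~$y$.
\end{theorem}

In view of (L3), only $x$ and $y$ remain to be found. The next lemma was derived
in~\cite[Section~4]{PV} from the existence of regular unipotent elements. We use
instead Brodkey's argument for abelian Sylow subgroups~\cite{Br}, together with
Hall's theorem~\cite{Ha}: in a solvable group, every $p'$-subgroup can be
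conjugated into any given Hall $p'$-subgroup.

\begin{lemma}\label{l:regular}
There is $x\in B$ with $H\cap H^x=1$.
\end{lemma}

\begin{proof}
Choose $x\in B$ for which $D=H\cap H^x$ has the least order. Then any two
$B$-conjugates of $H$ have at least $|D|$ common elements. By (L2), the group
$C=C_B(D)$ is solvable and contains $H$ and $H^x$, and $H$ is a Hall $p'$-subgroup
of it.

Let $b\in B$. By Hall's theorem, there is $z\in C$ with
$H^{bz}\cap C=(H^b\cap C)^z\le H$. Since $H^x\le C$, it follows that
$H^{bz}\cap H^x\le H\cap H^x=D$, and equality holds by the choice of $D$. Thus
$D\le H^{bz}$. As $z$ centralizes $D$, we conclude that $D\le H^b$ for every
$b\in B$.

By (L1), every conjugate of $B$ in $G$ has the form $B^{wb}$ with $w\in N$ and
$b\in B$, and so contains $H^{wb}=H^b\ge D$. The intersection of all these
conjugates is a proper normal subgroup of the simple group $G$. Hence $D=1$.
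\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lie}]
Take $x$ from Lemma~\ref{l:regular} and put $y=x^{w_0}\in B^{w_0}$. Since $w_0$
normalizes $H$, we have $H\cap H^y=(H\cap H^x)^{w_0}=1$.
\end{proof}

This completes the proof of Theorems~\ref{t:main} and~\ref{t:base}.

\section{Forcing pairs and inequality~\eqref{e:ineq}}\label{s:ineq}

Let $\cX=(\Omega,S)$ be a scheme on $n>1$ points with maximum valency $k$. Its
\emph{indistinguishing number} $c$ is the largest size of a set
$$
\Omega_{\gamma,\gamma'}=\{\delta\in\Omega:\ r(\delta,\gamma)=r(\delta,\gamma')\},
\qquad\gamma\ne\gamma'.
$$
According to \cite[Theorem~3.1]{PV}, inequality~\eqref{e:ineq} implies that all one
point extensions of $\cX$ are $1$-regular and that $b(\cX)\le 2$. This follows from
Theorem~\ref{t:forcing} and the statement below. The sets $\Omega_{\gamma,\gamma'}$
are used here for the same purpose as in \cite[Section~3]{PV} and
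\cite[Section~4]{CHPV}.

\begin{theorem}
If $2c(k-1)<n$, then every pair $(\alpha,\beta)$ lying in a basis relation of
valency $k$ is forcing.
\end{theorem}

\begin{proof}
For $\gamma\in\Omega$, let $E_\gamma$ be the set of all $\delta$ such that $\gamma$
is not forced by $\alpha$ and~$\delta$. It is the union of the sets
$\Omega_{\gamma,\gamma'}$ over the points $\gamma'\ne\gamma$ with
$r(\alpha,\gamma')=r(\alpha,\gamma)$. Hence $|E_\gamma|\le(k-1)c<n/2$.

Let $\Gamma$ be a closed set containing $\alpha$ and $\beta$, and let
$\delta\notin E_\beta$. Put $u=r(\alpha,\beta)$, $v=r(\alpha,\delta)$, and
$t=r(\beta,\delta)$, so that $\alpha u\cap\delta t^*=\{\beta\}$. Counting the pairs
in $t\cap(\alpha u\times\alpha v)$ in two ways, we get
$$
k\,|\alpha v\cap\beta t|=n_v\,|\alpha u\cap\delta t^*|=n_v\le k.
$$
So $\delta$ is forced by $\alpha$ and $\beta$. Thus
$\Gamma\supseteq\Omega\setminus E_\beta$ and $|\Gamma|>n/2$. Consequently, for every
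$\gamma\in\Omega$ there is a point of $\Gamma$ outside $E_\gamma$. This point and
$\alpha$ force $\gamma$, whence $\Gamma=\Omega$.
\end{proof}

\end{document}
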